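\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the structure theorem for $dfg$ groups in $p$-adically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem*{Claim}{Claim}

\newcommand{\Q}{{\mathbb Q}_p}
\newcommand{\K}{\mathbb K}
\newcommand{\bK}{\bar{\mathbb K}}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\R}{\mathcal R}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pu}{\mathcal P}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Stab}{Stab}

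\begin{document}
\maketitle

\begin{abstract}
Pillay and Yao proved that a group with definable $f$-generics (a $dfg$ group) over $\Q$ is, up to finite index and finite kernel, an iterated extension of additive groups and finite index subgroups of multiplicative groups. We give a short proof, which reads these quotients off the action of the group on the valued field of germs at a definable $f$-generic type. It uses neither a group configuration nor algebraic groups, works over any $p$-adically closed field, and shows that no finite kernel is needed. We then show directly that a $dfg$ group has a faithful definable representation, in which it is commensurable with a triangular algebraic group, and that its $f$-generic types are almost periodic.
\end{abstract}

\section{Introduction}

Two kinds of definably amenable groups have a special place in the study of $NIP$ theories: those with finitely satisfiable generics ($fsg$), and those with definable $f$-generics ($dfg$). In a $p$-adically closed field they are the building blocks, as every definably amenable group is an extension of an $fsg$ group by a $dfg$ group \cite{PYZ}. The $fsg$ groups are the definably compact ones. The $dfg$ groups over $\Q$ were described by Pillay and Yao \cite{PY}, and our purpose is to give an elementary proof of their theorem, in the following form.

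\begin{Theorem}\label{T1}
Let $G$ be a $dfg$ group definable over a $p$-adically closed field $M$. There are $M$-definable subgroups
\[
\{1\}=G_0\vartriangleleft G_1\vartriangleleft\dots\vartriangleleft G_n\vartriangleleft G,
\]
with $G/G_n$ finite, such that every $G_{i+1}/G_i$ is $M$-definably isomorphic to $\Ga$ or to a finite index subgroup of $\Gm$.
\end{Theorem}

For $M=\Q$, and with $G_0$ finite instead of trivial, this is Theorem 1 of \cite{PY}. The proof there first maps a finite index subgroup of $G$ to an algebraic group, by the stabilizer and group configuration theorem of Montenegro, Onshuus and Simon \cite{MOS}. That algebraic group is then shown to be trigonalizable, using distality, Chevalley's theorem, the Borel--Tits theory of parabolic subgroups and the compactness of anisotropic groups. One-dimensional groups need a separate analysis. Pillay, Yao and Zhang \cite[Theorem 5.6]{PYZ} extended the result to all $p$-adically closed fields, again with a finite kernel and again through the structure theory of algebraic groups.

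Our proof of Theorem \ref{T1} needs only quantifier elimination, Skolem functions and dimension. The idea is as follows. The germs of definable functions at a definable $f$-generic type form a valued field $L$, whose residue field is the ground field and whose value group is countable. The group $G^0$ acts faithfully on $L$, and by compactness a definable family of germs takes only finitely many values. So we can take leading coefficients. Those of $b^g/b$ give homomorphisms to $\Gm$. On a subgroup where all of these are trivial, those of $b^g-b$ give a nontrivial homomorphism to $\Ga$. This is the device by which the quotients of the ramification filtration of a local Galois group are embedded in the multiplicative and additive groups of the residue field \cite[Chapter IV]{Serre}, and we have borrowed it from there.

The algebraic form of the structure theorem now comes as a consequence, by looking at further coefficients.

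\begin{Theorem}\label{T2}
Let $G$ and $M$ be as in Theorem \ref{T1}, and let $\K\succ M$ be the monster model. There are an injective $M$-definable homomorphism $\rho:G\to \GL_m(\K)$ and a connected algebraic group $H$ of upper triangular matrices, defined over $M$, such that $\rho(G)\cap H(\K)$ has finite index in both $\rho(G)$ and $H(\K)$.
\end{Theorem}

As far as we know, it has not been observed before that the finite kernel can be removed from these two statements. Finally, \cite{PY} deduces the following, for $M=\Q$, from a theorem of Yao on trigonalizable groups \cite{Yao}. We include a short proof which does not quote that theorem.

\begin{Theorem}\label{T3}
Every global $f$-generic type of a $dfg$ group definable in a $p$-adically closed field is almost periodic.
\end{Theorem}

Several auxiliary steps are known, and we reprove them so that the paper is self-contained. Lemma \ref{stab} comes from \cite[Lemma 1.15]{PY16}, and the arguments for Lemmas \ref{closure} and \ref{index} are essentially those of \cite{PY}. Standard parts for definable types go back to \cite{MS} in the $o$-minimal case; for $p$-adic fields see \cite{AJ}, which also makes use of Abhyankar's inequality. Lemma \ref{onedim} is a special case of results in \cite{PY}, and rests on the description of $1$-types in \cite{PPY}. Lemma \ref{triang} is an instance of the fixed point theorem for $dfg$ groups in \cite[Section 6]{PYZ}. The contribution of this paper is in Section 2.3, Proposition \ref{linear} and Section 2.5.

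The rest of this introduction fixes notation and lists the facts we quote. Sections 2.1--2.3 contain the whole proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 2.4, and Theorem \ref{T3} in Section 2.5.

\subsection{Notations}

We work in a monster model $\K$ of $\Th(\Q)$ in the ring language, with valuation $v$ and value group $\Gamma$. The model $M\prec\K$ is small. ``Definable'' allows parameters from $\K$, and refers to subsets of $\K^k$ rather than to imaginaries. We write $\Ga=(\K,+)$ and $\Gm=(\K^*,\times)$. The group of nonzero $n$-th powers is $P_n$, and $P_\infty=\bigcap_n P_n$. Each $P_n$ is open and of finite index in $\Gm$. As $\K$ has only finitely many roots of unity, $P_\infty$ is torsion-free and divisible.

In an elementary extension $\bK\succ \K$, put
\[
\R=\{b\mid v(b)\geq\gamma\text{ for some }\gamma\in\Gamma\},\qquad
\m=\{b\mid v(b)>\gamma\text{ for all }\gamma\in\Gamma\}.
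\]
Then $\R$ is a valuation ring with maximal ideal $\m$, and we call the corresponding valuation $w$. It is trivial on $\K$, and $1+\m\subseteq P_n(\bK)$ for all $n$.

\subsection{Definable sets in $p$-adically closed fields}

\begin{Fact}\label{basic}
\begin{enumerate}
\item[(i)] \cite{Mac} Every definable subset of $\K^k$ is a Boolean combination of sets $\{x\mid f(x)\in P_n\}$, with $f$ a polynomial over $\K$.
\item[(ii)] \cite{vdD} Every definable surjection has a definable section. For a tuple $a$ from $\bK$, the field $\dcl(\K a)$ is the relative algebraic closure of $\K(a)$ in $\bK$.
\item[(iii)] \cite[Section 2]{HP} The dimension of a definable set equals that of its Zariski closure. For a definable homomorphism $\pi$ on a definable group $G$, we have $\dim G=\dim\ker\pi+\dim\pi(G)$.
\end{enumerate}
\end{Fact}

The next fact is used only in Section 2.4.

\begin{Fact}\cite{PR}\label{AK}
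A henselian valued field of characteristic $0$ with residue field $\mathbb F_p$, whose value group is a $\mathbb Z$-group with least positive element $v(p)$, is a model of $\Th(\Q)$. This theory is model complete.
\end{Fact}

\subsection{Groups with definable $f$-generics}

\begin{Def}
A global type $q$ on a definable group $G$ is a $dfg$ type if it is definable and has boundedly many left translates. We say that $G$ is $dfg$ if it has such a type.
\end{Def}

Equivalently, as in \cite{PY}, all left translates of $q$ are definable over one small model. (By \cite{CS} and \cite{Ston}, it is also equivalent to ask that $q$ be definable and $f$-generic.) We write $G^0$ for the intersection of the definable subgroups of $G$ of finite index. A global type on $G$ is \emph{almost periodic} if the closure of its orbit in $S_G(\K)$ is a minimal $G$-flow.

The last two facts are used only in Section 2.5.

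\begin{Fact}\cite[Section 3]{CS}\label{CS}
If $G$ has a global type with bounded orbit, then a global type on $G$ is $f$-generic exactly when its orbit is bounded, and all such types have the same stabilizer, namely $G^{00}$.
\end{Fact}

\begin{Fact}\cite[\S\S10, 15]{Borel}\label{Borel}
A connected algebraic group of upper triangular matrices over a field of characteristic $0$ is, over that field, a semidirect product $U\rtimes T$ of a unipotent group $U$ and a split torus $T$.
\end{Fact}

\section{Main Results}

\subsection{$dfg$ groups and definable types}

\begin{Lemma}\label{stab}
If $q$ is a $dfg$ type of $G$, then $\Stab(q)=G^0$, and $G^0$ is the intersection of countably many definable normal subgroups of finite index.
\end{Lemma}
\begin{proof}
For a formula $\varphi(x,y)$ without parameters, let $S_\varphi$ consist of those $g$ for which $gq$ and $q$ contain the same formulas $\varphi(hx,c)$, with $h\in G$ and $c$ in $\K$. This subgroup is definable because $q$ is. Its index is bounded, hence finite. Clearly $\Stab(q)=\bigcap_\varphi S_\varphi\supseteq G^0$. Conversely, any definable subgroup of finite index contains a normal one $G'$. The type $q$ lies on a coset of $G'$, so $\Stab(q)\subseteq G'$.
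\end{proof}

So, by compactness, a definable condition that holds for all tuples from $G^0$ holds for all tuples from some definable normal subgroup of finite index. We use this often.

\begin{Lemma}\label{closure}
Let $G$ be $dfg$. Then its definable subgroups of finite index are $dfg$, and so are the image and the kernel of any definable homomorphism $\pi$ on $G$.
\end{Lemma}
\begin{proof}
Let $q$ be a $dfg$ type of $G$. For a subgroup of finite index, take a translate of $q$ lying on it. For the image, push $q$ forward by $\pi$. For the kernel, choose a definable section $s:\pi(G)\to G$ and push $q$ forward by $x\mapsto x\cdot s(\pi(x))^{-1}$. This map takes $G$ to $\ker\pi$ and commutes with left translation by $\ker\pi$.
\end{proof}

\begin{Lemma}\label{germs}
Let $a$ be a finite tuple from $\bK$ with $\tp(a/\K)$ definable, and let $L=\dcl(\K a)$. Let $F(y,x)$ be a definable function, where $y$ ranges over a definable set $Y$ in $\K$.
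\begin{enumerate}
\item[(i)] For each $b\in L\cap\R$ there is a unique $\st(b)\in\K$ with $b-\st(b)\in\m$. Thus $\st:L\cap\R\to\K$ is a homomorphism of $\K$-algebras.
\item[(ii)] The conditions $F(y,a)\in\R$, $F(y,a)\in\m$ and $\st F(y,a)=c$ are definable conditions on $y\in Y$ and $c\in\K$.
\item[(iii)] The set $\{w(F(y,a))\mid y\in Y\}$ is finite.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Consider the balls $\{x\mid v(x-c)\geq\gamma\}$, with $c\in\K$ and $\gamma\in\Gamma$, which contain $b$. They form a nonempty chain, and this is a definable family since $\tp(b/\K)$ is definable. The chain has no least member, because each ball is the union of $p$ smaller ones. In $\Q$, a nonempty chain of balls with no least member has arbitrarily small members and a common point. For definable families this statement is first-order, so it holds in $\K$. The common point is $\st(b)$. It is unique because $\K\cap\m=\{0\}$.

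(ii) Each condition is obtained by quantifying over $\gamma\in\Gamma$ in a statement of the form ``$v(F(y,a)-c)\geq\gamma$'', and such a statement is definable in $(y,c,\gamma)$.

(iii) Elements of $L$ whose $w$-values are $\mathbb Q$-linearly independent are algebraically independent over $\K$. As $L$ has finite transcendence degree over $\K$, the ordered group $w(L^*)$ has finite rational rank, so it is countable. For $b\in L^*$, the set of $y$ with $w(F(y,a))=w(b)$ is definable, by (ii) applied to $F(y,a)/b$. So is the set of $y$ with $F(y,a)=0$. These countably many definable sets cover $Y$, so finitely many of them do.
\end{proof}

\subsection{$dfg$ subgroups of $\Ga$ and $\Gm$}

\begin{Lemma}\label{onedim}
The only infinite $dfg$ subgroup of $\Ga$ is $\Ga$. An infinite $dfg$ subgroup of $\Gm$ has finite index.
\end{Lemma}
\begin{proof}
Let $C$ be the subgroup, and let $a$ realize a $dfg$ type of $C$. As $C^0$ has bounded index in $C$, it is nontrivial. If $a\in\R$, then $\st(a)$ depends only on $\tp(a/\K)$, so it is fixed by $C^0$ acting by addition or by multiplication. Hence $w(a)<0$ in the additive case, and $w(a)\neq0$ in the multiplicative case.

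Let $f\in\K[x]$ be nonzero. Then $f(a)\in\alpha a^k(1+\m)$, where $\alpha x^k$ is the highest term of $f$ if $w(a)<0$ and the lowest term if $w(a)>0$. In the additive case, it follows that $f(a+c)/f(a)\in1+\m$ for all $c\in\K$. By Fact \ref{basic}(i), $a+c$ and $a$ have the same type over $\K$. So both lie in $C(\bK)$, and $c\in C$.

In the multiplicative case $f(ca)/f(a)\in c^k(1+\m)$. So for $c\in P_\infty$, the elements $ca$ and $a$ have the same type over $\K$, and again $c\in C$. By compactness $C$ contains some $P_n$.
\end{proof}

\subsection{The structure theorem}

Fix a $dfg$ group $G$ and a realization $a$ of a $dfg$ type of $G$, and let $L=\dcl(\K a)$. Each $b\in L$ has the form $f(a)$ with $f$ definable. For $g\in G^0$, the points $a$ and $ga$ have the same type over $\K$, so we can set
\[
b^g=f(ga).
\]
This is a right action of $G^0$ on $L$ by field automorphisms which preserve types over $\K$. In particular it preserves $L\cap\R$, and $\st(b^g)=\st(b)$ for $b\in L\cap\R$. The action is faithful, since $ga\neq a$ for $g\neq1$.

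\begin{Lemma}\label{char}
For every $b\in L^*$, the formula $\chi_b(g)=\st(b^g/b)$ defines a homomorphism $\chi_b:G^0\to P_\infty$.
\end{Lemma}
\begin{proof}
The set $\{w(b^h)\mid h\in G^0\}$ is finite by Lemma \ref{germs}(iii). Each $g\in G^0$ permutes it and preserves its order, so fixes it pointwise. Thus $w(b^g)=w(b)$, and $\chi_b(g)\in\K^*$. Taking standard parts in
\[
b^{gh}/b=(b^g/b)^h\cdot(b^h/b)
\]
shows that $\chi_b$ is a homomorphism. Finally, $b$ and $b^g$ have the same type, so they lie in the same coset of each $P_n$. As $b^g/b\in\chi_b(g)(1+\m)$, we get $\chi_b(g)\in P_n$.
\end{proof}

\begin{Prop}\label{key}
Let $N\leq G$ be a definable subgroup with $N\cap G^0\neq\{1\}$. Then there are a definable normal subgroup $G'$ of finite index in $G$, and a definable homomorphism $\phi$ from $N\cap G'$ to $\Ga$ or $\Gm$, such that $\phi(N\cap G^0)$ is infinite.
\end{Prop}
\begin{proof}
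Put $S=N\cap G^0$. If some $\chi_b$ is nontrivial on $S$, let $\phi=\chi_b$.

Suppose instead that every $\chi_b$ is trivial on $S$. Choose $b\in L$ which is not fixed by $S$. By Lemma \ref{germs}(iii), among the elements $b^g-b$ with $g\in S$ there is one of least $w$-value, say $d=b^{g_0}-b\neq0$. For $g\in S$ let
\[
\phi(g)=\st\Bigl(\frac{b^g-b}{d}\Bigr).
\]
For $g,h\in S$ we have
\[
\frac{b^{gh}-b}{d}=\Bigl(\frac{b^g-b}{d}\Bigr)^{h}\cdot\frac{d^h}{d}+\frac{b^h-b}{d}.
\]
Hence $\phi(gh)=\phi(g)\chi_d(h)+\phi(h)=\phi(g)+\phi(h)$. Also $\phi(g_0)=1$.

In both cases $\phi$ is a nontrivial homomorphism from $S$ to a torsion-free group, namely $P_\infty$ or $\Ga$, so $\phi(S)$ is infinite. By Lemma \ref{germs}(ii), $\phi$ is the restriction of a definable function. By compactness, this function is a homomorphism on $N\cap G'$ for a suitable $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
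Call a definable group \emph{split} if it has a finite subnormal series of definable subgroups, starting at $\{1\}$ and ending at the whole group, with each quotient definably isomorphic to $\Ga$ or to a finite index subgroup of $\Gm$.

\begin{Claim}
For every $dfg$ subgroup $N\leq G$ there is a definable normal subgroup $G''$ of finite index in $G$ such that $N\cap G''$ is split.
\end{Claim}

We use induction on $\dim N$. If $N\cap G^0=\{1\}$, compactness gives $G''$ with $N\cap G''=\{1\}$. Otherwise take $G'$ and $\phi$ from Proposition \ref{key}. The group $N_1=\ker\phi$ is $dfg$ by Lemma \ref{closure}, and $\dim N_1<\dim N$. So $N_1\cap G''$ is split for some $G''$. Since $N_1\subseteq G'$, we may take $G''\subseteq G'$. The restriction of $\phi$ to $N\cap G''$ has kernel $N_1\cap G''$. Its image is infinite and $dfg$, so by Lemma \ref{onedim} it is $\Ga$ or has finite index in $\Gm$. Hence $N\cap G''$ is split, and the Claim is proved.

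Taking $N=G$ gives the required series, with the subgroups $G_i$ and the quotient maps defined over some tuple $c$ from $\K$. Once the finite indices involved are fixed, the required properties are expressed by a single formula over $M$ satisfied by $c$. As $M\prec\K$, this formula has a solution in $M$.
\end{proof}

\subsection{Triangular representations of $dfg$ groups}

We obtain a representation from functions whose translates span a finite-dimensional space, as in the usual proof that affine algebraic groups are linear \cite[\S1]{Borel}. Here the functions are Puiseux coefficients.

Let $\Pu=\bigcup_e\K((t^{1/e}))$. Composing the $t$-adic valuation with $v$, we see from Fact \ref{AK} that $\Pu\succ\K$. On $\Pu$, the valuation $w$ is the $t$-adic one. Put $z=t^{-1}$. For nonzero $f\in\K[x]$, the element $f(z)$ is an $n$-th power exactly when the leading coefficient of $f$ is. So $\tp(z/\K)$ is definable, and Lemma \ref{germs} applies to $z$.

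\begin{Prop}\label{linear}
Every $dfg$ group $G$ definably embeds in some $\GL_m(\K)$.
\end{Prop}
\begin{proof}
The representation induced from a faithful definable representation of a finite index subgroup is again faithful and definable. So we may pass to definable subgroups of finite index, and the case of finite $G$ is clear. We continue by induction on $\dim G$.

By Theorem \ref{T1} we may assume that there is a definable surjective homomorphism $\pi:G\to C$, where $C$ is $\Ga$ or has finite index in $\Gm$. Note that $z\in C(\Pu)$. By Lemma \ref{closure} and induction, $\ker\pi$ has a faithful definable representation $\tau$. Choose a definable section $s:C\to G$. For $g\in G$ and $x\in C$, write $gx$ for the product of $\pi(g)$ and $x$ in $C$, and define the matrix
\[
c(g,x)=\tau\bigl(s(gx)^{-1}\,g\,s(x)\bigr).
\]
Then
\begin{equation}\label{cocycle}
c(gh,x)=c(g,hx)\,c(h,x).
\end{equation}

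\begin{Claim}
There are integers $e\geq1$ and $d\geq0$, and definable matrix-valued functions $c_i$ on $G$, such that $c(g,z)=\sum_{i\geq-d}c_i(g)u^i$ for all $g\in G$, where $u=t^{1/e}$.
\end{Claim}

Each entry $y$ of $c(g,z)$ satisfies $Q(z,y)=0$ for some nonzero polynomial $Q$ over $\K$. The existence of such a $Q$ of total degree at most $D$ is a definable condition on $g$. So, by compactness, one $D$ works for all $g$. A Puiseux series whose exponents have least common denominator $k$ has $k$ conjugates over $\K^{\mathrm{alg}}((t))$, so we can take $e=D!$. Lemma \ref{germs}(iii) gives $d$. Finally $u\in\dcl(\K z)$ and
\[
c_i(g)=\st\Bigl(u^{-i}\bigl(c(g,z)-\textstyle\sum_{j<i}c_j(g)u^j\bigr)\Bigr),
\]
so the $c_i$ are definable, by Lemma \ref{germs}(ii) and induction on $i$. This proves the Claim.

For $h\in G^0$, let $\theta_h$ be the $\K$-automorphism of $\Pu$ given by the termwise substitution
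\[
t^r\mapsto t^r(1+\pi(h)t)^{-r}\quad\text{if }C=\Ga,\qquad\qquad t^r\mapsto\pi(h)^{-r}t^r\quad\text{otherwise}.
\]
The second makes sense because $\pi(h)$ then lies in the uniquely divisible group $P_\infty$. In both cases $\theta_h(z)=hz$ and $\theta_h(u^i)\in u^i\K[[u]]$. Being a field automorphism over $\K$, the map $\theta_h$ commutes with definable functions. So $c(g,hz)=\sum_i c_i(g)\theta_h(u^i)$. Comparing coefficients of $u^k$ in \eqref{cocycle} gives
\begin{equation}\label{finite}
c_k(gh)=\sum_{i=-d}^{k+d}c_i(g)B_{ik}(h)\qquad(g\in G,\ h\in G^0),
\end{equation}
where $B_{ik}(h)$ is the coefficient of $u^k$ in $\theta_h(u^i)c(h,z)$.

Suppose that $\pi(h)=\pi(1)$ and $c_i(h)=c_i(1)$ for all $i$. Then $\tau(s(z)^{-1}hs(z))$ is the identity matrix, so $h=1$. By compactness there is $k$ such that the equations with $i\leq k$ already force $h=1$. Let $W$ be the space of functions $G^0\to\K$ spanned by the right $G^0$-translates of $\pi$ and of the entries of $c_{-d},\dots,c_k$. By \eqref{finite}, $W$ is finite-dimensional. By the choice of $k$, the action of $G^0$ on $W$ by right translation is faithful.

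Take a basis $f_1,\dots,f_m$ of $W$. The $f_j$ are restrictions of definable functions. Choose $g_1,\dots,g_m\in G^0$ such that the matrix $(f_j(g_i))_{i,j}$ is invertible. Then $h\in G^0$ acts by the matrix
\[
(f_j(g_i))_{i,j}^{-1}\,(f_j(g_ih))_{i,j},
\]
which is a definable function of $h$. By compactness, this function is an injective homomorphism on a definable subgroup of finite index.
\end{proof}

\begin{Lemma}\label{triang}
Let $G$ be $dfg$ and let $\rho:G\to\GL_m(\K)$ be a definable homomorphism. Then in a suitable basis, a definable finite index subgroup of $G$ acts by upper triangular matrices.
\end{Lemma}
\begin{proof}
We use the notation of Section 2.3. Let $\xi$ be the first column of $\rho(a)$, and let $\beta$ be an entry of $\xi$ of least $w$-value. Put $\xi_0=\st(\xi/\beta)\neq0$. For $g\in G^0$ we have $\rho(g)\xi=\xi^g$, so
\[
\rho(g)\xi_0=\st\bigl((\xi/\beta)^g\cdot\beta^g/\beta\bigr)=\chi_\beta(g)\xi_0.
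\]
The stabilizer of the line $\K\xi_0$ therefore contains $G^0$. So it has finite index and is $dfg$. Apply induction on $m$ to its action on $\K^m/\K\xi_0$.
\end{proof}

\begin{Lemma}\label{index}
Let $\{1\}=A_0\vartriangleleft\dots\vartriangleleft A_n=A$ be definable groups, where each $A_{i-1}$ is the kernel of a definable homomorphism $\phi_i$ from $A_i$ to $\Ga$ or $\Gm$. If $G\leq A$ is $dfg$ and $\dim G=\dim A$, then $G$ has finite index in $A$.
\end{Lemma}
\begin{proof}
The groups $G\cap A_i$ and $\phi_i(G\cap A_i)$ are $dfg$, by Lemma \ref{closure} and descending induction on $i$. Since
\[
\sum_i\dim\phi_i(G\cap A_i)=\dim G=\dim A=\sum_i\dim\phi_i(A_i),
\]
the group $\phi_i(G\cap A_i)$ is infinite whenever $\phi_i(A_i)$ is. By Lemma \ref{onedim}, all the indices $[\phi_i(A_i):\phi_i(G\cap A_i)]$ are finite. Their product is $[A:G]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
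By Proposition \ref{linear} and Lemma \ref{triang}, there is a faithful definable representation $\rho$ such that the subgroup $G'$ of elements with upper triangular image has finite index in $G$. With the index fixed, this is a first-order property of the parameters of $\rho$. So we may take $\rho$ to be defined over $M$.

Let $\bar H$ be the Zariski closure of $\rho(G')$, and let $H$ be its identity component. The polynomials of degree at most $D$ vanishing on $\rho(G')$ form an $M$-definable vector space, which has a basis over $M$. Hence $\bar H$ and $H$ are defined over $M$.

The group $A=\bar H(\K)$ has a series as in Lemma \ref{index}. For the maps $\phi_i$, take the diagonal entries one at a time, and then the remaining entries in order of distance from the diagonal. By Fact \ref{basic}(iii), $\dim\rho(G')=\dim A$. So $\rho(G')$ has finite index in $A$. As $H(\K)$ also has finite index in $A$, the theorem follows.
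\end{proof}

Applying Lemma \ref{index} to the series of Theorem \ref{T1} recovers another result of \cite{PY}, which is generalized in \cite{AJ}.

\begin{Cor}
A $dfg$ subgroup of a $dfg$ group of the same dimension has finite index.
\end{Cor}

\subsection{$f$-generic types of $dfg$ groups}

\begin{proof}[Proof of Theorem \ref{T3}]
Identify $G$ with $\rho(G)$ as in Theorem \ref{T2}, and write $H=U\rtimes T$ as in Fact \ref{Borel}. After a change of basis, the split torus $T$ consists of diagonal matrices. Let $T_n$ be the group of $n$-th powers in $T(\K)\cong(\K^*)^l$, and put $H_n=T_nU(\K)$. Each $H_n$ has finite index in $H(\K)$. Since $U(\K)$ is divisible, every finite index subgroup of $H(\K)$ contains some $H_n$. Hence $G$ contains some $H_n$, and $G^0$ contains both $U(\K)$ and $T_\infty=\bigcap_nT_n\cong P_\infty^{\,l}$.

Let $r=\tp(b/\K)$ be an $f$-generic type of $G$. By Fact \ref{CS} and Lemma \ref{stab}, it is $G^0$-invariant.

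\begin{Claim}
Let $f$ be a polynomial over $\K$ in the matrix entries, and let $h\in T_n$. Then $f(hb)$ is a nonzero $n$-th power if and only if $f(b)$ is.
\end{Claim}

Collecting monomials, write $f=\sum_\chi f_\chi$, where $\chi$ runs over distinct algebraic characters of $T$ and $f_\chi(hx)=\chi(h)f_\chi(x)$ for $h\in T(\K)$. We may assume that some $f_\chi(b)$ is nonzero, since otherwise $f(hb)=f(b)=0$.

The nonzero $f_\chi(b)$ have distinct $w$-values. Otherwise some ratio $y=f_\chi(b)/f_\psi(b)$ with $\chi\neq\psi$ satisfies $-\gamma\leq v(y)\leq\gamma$ for some $\gamma\in\Gamma$. By saturation there is $h_0\in T_\infty$ with $v(\chi(h_0)/\psi(h_0))>2\gamma$. The corresponding ratio at $h_0b$ then has valuation greater than $\gamma$, which contradicts $h_0r=r$.

So, if $f_\chi(b)$ is the term of least $w$-value, we have $f(hb)\in\chi(h)f_\chi(b)(1+\m)$ for all $h\in T(\K)$. The Claim follows.

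Now let $X\subseteq G$ be a definable set in $r$. By Fact \ref{basic}(i) and the Claim, there is $n$ such that $H_n\subseteq G$ and $X\in hr$ for all $h\in T_n$. As $U(\K)$ fixes $r$, the same holds for all $h\in H_n$. Let $g_1,\dots,g_k$ represent the left cosets of $H_n$ in $G$. Every type in the orbit $Gr$ contains $g_1X\cup\dots\cup g_kX$, and so does every type $r'$ in its closure. Thus some translate of $r'$ contains $X$. As $X\in r$ was arbitrary, $r$ lies in the closure of $Gr'$. So the closure of $Gr$ is minimal.
\end{proof}

\end{document}
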